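# Gross-Pitaevskii response of trapped composite bosons from the fermionic BCS-RPA approximation, uniformly in the particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collective frequencies and the density and current correlation functions of a trapped superfluid Fermi gas, calculated at zero temperature within the BCS-RPA approximation for a contact interaction, are proved to reduce in strong coupling to those of the linearized time-dependent Gross-Pitaevskii equation. When this equation is linearized about the fermionic density profile, it reproduces every collective frequency, however small, with a relative error of the order of the trap depth divided by the pair binding energy. The constants do not depend on the shape or size of the trap, nor on the particle number. The bounds thus cover the Thomas-Fermi regime as well as extended systems.

---

Collective oscillations are among the most accurate probes of trapped Fermi gases across the BCS-BEC crossover [1]. On the BEC side they are usually interpreted with the time-dependent Gross-Pitaevskii (GP) equation for composite bosons. The microscopic theory that spans the crossover is instead the linearized form of the Bogoliubov-de Gennes (BdG) equations, known as the broken-symmetry BCS-RPA approximation.

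Pieri and Strinati connected the two theories in the static case [2]. They then showed that the correlation functions of the *uniform* gas agree at leading order in strong coupling, and conjectured that this remains true in a confining potential [3]. Formal derivations of the time-dependent GP equation in a trap followed [4], without error estimates. Corrections to the dispersion relation are known for the uniform gas [5], and the RPA equations in a trap have been solved numerically [6].

Rigorous derivations of GP theory from BCS theory exist for the ground state [7,8] and, in the work of Hainzl and Schlein, for the nonlinear dynamics [9]. They assume a regular interaction, and tie the particle number to the ratio $h$ between the pair size and the trap size through $N\sim1/h$. The dynamical error in Ref. [9] is $O(h^{1/2}e^{c|t|})$. Such a bound does not resolve frequencies far below the bosonic chemical potential, which is where the low-lying modes of a large condensate lie.

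In this paper, the conjecture of Ref. [3] is proved for the contact interaction and all slowly varying traps of finite depth, with no restriction on $N$. The errors in the frequencies are *relative*, and of order $h^2$ in the scaling of Ref. [9]. The main observation is that the BdG phase stiffness is exactly the quadratic form of a positive jump kernel. This kernel can be compared point by point with that of a function of the GP operator, without spoiling the Goldstone mode.

We set $\hbar=1$, the fermionic mass $m=1/2$, and the scattering length $a_F=1$. The binding energy is then $\varepsilon_0=2$, the bosonic mass is $m_B=1$, and the bosonic coupling for $a_B=2a_F$ is $U_0=8\pi$. With the fermionic chemical potential written as $\mu=-1+\mu_B/2$, the trap $V$ on $\mathbb R^3$ enters through $W=V-\mu_B/2$. Our only assumption on it is

$$|\partial^jW|\le\eta^{1+j/2},\qquad 0\le j\le4, \tag{1}$$

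with $\eta$ small. Thus $\eta$ measures the trap depth in units of $\varepsilon_0/2$, and $V$ may vary on any scale longer than $\eta^{-1/2}$. Unless otherwise stated, the constants $C,c>0$ and those implied by $\lesssim$ and $O(\cdot)$ are universal.

We begin with the bosons. Let $\Phi$ be a bounded positive solution of the stationary GP equation in a potential $|\tilde W|\lesssim\eta$:

$$L_-\Phi=0,\qquad L_-=-\tfrac12\nabla^2+2\tilde W+8\pi\Phi^2,\qquad L_+=L_-+16\pi\Phi^2 . \tag{2}$$

The maximum principle gives $\Phi^2\lesssim\eta$. Weak scalar and vector potentials $v$ and $\mathbf A$ change the wave function to $\Phi(1+\rho+i\theta)$. Throughout, we write $\phi=\Phi\rho$, $u=\Phi\theta$, and $\|f\|_\Phi^2=\int\Phi^2|f|^2$. The linearized GP equation reads

$$\partial_t\phi=-\frac1{2\Phi}\nabla\cdot[\Phi^2(\nabla\theta-\mathbf A)],\qquad-\partial_tu=L_+\phi+\Phi v .$$

It is governed by the phase stiffness, the amplitude stiffness, and the static susceptibility:

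$$Q_B(u)=\langle u,L_-u\rangle=\tfrac12\|\nabla\theta\|_\Phi^2,\qquad P_B(\phi)=\langle\phi,L_+\phi\rangle,\qquad S_B(u)=\sup_\phi\,[2\langle\phi,u\rangle-P_B(\phi)] .$$

The value $S_B=\infty$ is allowed. The Bogoliubov frequencies are

$$\omega_{B,j}^2=\inf_{\dim\mathcal U=j}\ \sup_{u\in\mathcal U}\frac{Q_B(u)}{S_B(u)} . \tag{3}$$

In a trap, this list starts with the Goldstone mode, runs through the discrete modes, and then stays at the continuum threshold.

For fields proportional to $e^{\Omega t}$, that is, at the imaginary frequency $i\Omega$, all the correlation functions are contained in the quadratic form $-\frac12\int(v\,\delta n_B+\mathbf A\cdot\delta\mathbf j_B)$. Here $\delta n_B$ and $\delta\mathbf j_B$ are the induced density and total current. This form equals

$$R_B=\min_\theta\Big\{\tfrac12\|\nabla\theta-\mathbf A\|_\Phi^2+S_B\big(\Phi(\Omega\theta+v)\big)\Big\}. \tag{4}$$

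The Cauchy-Schwarz inequality $\|u\|^4\le S_B(u)P_B(u)$, together with $\Phi^2\lesssim\eta$, gives

$$\|u\|^2\lesssim[S_B(u)Q_B(u)]^{1/2}+\eta S_B(u). \tag{5}$$

With widely spread trial functions, the same Cauchy-Schwarz inequality shows that $\omega_{B,j}\lesssim\eta$ for all $j$.

We now put the fermionic theory in the same form. For a real gap function, the BdG Hamiltonian and Green's function are

$$H=(-\nabla^2+1+W)\tau_3-\Delta\tau_1,\qquad G=(i\nu-H)^{-1},$$

where $\tau_i$ are Pauli matrices. We also set $\epsilon=i\tau_2$. Let $\Pi_\pm$ project on positive and negative energies, and write $O_{+-}=\Pi_+O\Pi_-$. Two-quasiparticle amplitudes are real Hilbert-Schmidt operators $Y=Y_{+-}$, and their energy is $DY=HY-YH$. For small $\eta$ and $\Delta$ one has $D\ge1$. If $O$ and $O'$ are real and both symmetric or both antisymmetric, then

$$\langle O_{+-},D^{-1}O'_{+-}\rangle=-\frac12\int\frac{d\nu}{2\pi}\,{\rm Tr}\,(O^TGO'G). \tag{6}$$

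Each fermion feels the fields $v/2$ and $\mathbf A/2$. The amplitude, phase, density, and current vertices are

$$a^\dagger f=(f\tau_1)_{+-},\quad b^\dagger g=(g\epsilon)_{+-},\quad Y_v=\tfrac12(v\tau_3)_{+-},\quad J(\mathbf A)=-\tfrac12\mathcal A_{+-},$$

with $\mathcal A=2\mathbf A\cdot\nabla+{\rm div}\mathbf A$.

Let $K_+(x,y)$ and $K_-(x,y)$ be the kernels of $aD^{-1}a^\dagger$ and $bD^{-1}b^\dagger$. Because $\epsilon^TG\epsilon=-G^\dagger$, Eq. (6) gives

$$K_-(x,y)=\frac12\int\frac{d\nu}{2\pi}\,{\rm tr}\,[G(y,x)^\dagger G(y,x)]\ \ge0 .$$

For $W=\Delta=0$, both kernels reduce to

$$K_0(r)=\int\frac{d\nu}{2\pi}\frac{e^{-2\kappa r}}{(4\pi r)^2},\qquad r=|x-y|,\quad\kappa={\rm Re}\sqrt{1+i\nu}.$$

Eliminating the bare coupling $g_0$ in favor of $a_F$ in the usual way [1,3] defines the static inverse pair propagators

$$M_\pm=-\frac1{g_0}-K_\pm=\frac{F(-\nabla^2/2)}{32\pi}-(K_\pm-K_0),\qquad F(\lambda)=4\big(\sqrt{1+\lambda/2}-1\big). \tag{7}$$

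The identity $\frac12[G,\tau_3]=G\Delta\epsilon G$ turns the BdG gap equation into $M_-\Delta=0$. Half the fermionic density is

$$n_B(x)=\tfrac12{\rm tr}\,\tau_3\gamma(x,x),\qquad\gamma=\int\frac{d\nu}{2\pi}\,(G-G|_{\Delta=0}).$$

Let $X+iY$ be the $+-$ block of the induced generalized density matrix, and let $f$ and $g$ be the amplitude and phase components of the induced gap. As is customary for point interactions [10], we separate regular and singular parts:

$$X=X_r+D^{-1}a^\dagger f,\qquad Y=Y_r+D^{-1}b^\dagger g .$$

The linearized BdG equations and the self-consistency conditions become

$$\partial_tX=DY_r-J(\mathbf A),\quad-\partial_tY=DX_r+Y_v,\quad M_+f=aX_r,\quad M_-g=bY_r .$$

These are Hamilton's equations for the forms

$$P(X)=\langle X_r,DX_r\rangle+\langle f,M_+f\rangle,\qquad Q(Y)=\langle Y_r,DY_r\rangle+\langle g,M_-g\rangle ,$$

defined on pairs $(X_r,f)$ and $(Y_r,g)$ with $f,g\in H^{1/2}$. Set $S(Y)=\sup_X[2\langle X,Y\rangle-P(X)]$. The RPA frequencies $\omega_j$ are given by Eq. (3) with $Q/S$ in place of $Q_B/S_B$, as in Thouless' variational principle [11]. The response form is

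$$R=\inf_Y\mathcal F(Y),\qquad\mathcal F(Y)=Q(Y)-2\langle J(\mathbf A),Y\rangle+\tfrac12\int n_B\mathbf A^2+S(\Omega Y+Y_v). \tag{8}$$

Eliminating $X_r$ and $Y_r$ returns the bubble and T-matrix terms of Ref. [3], now in a trap. In particular, for $0<\omega<1$ the number of $\omega_j$ below $\omega$ is the number of negative directions of $P(X)+Q(Y)-2\omega\langle X,Y\rangle$. After the elimination, this form is the inverse T-matrix at frequency $\omega$.

Our results can now be stated. There are universal constants $c_0$ and $C_0$ such that the following holds whenever Eq. (1) is satisfied with $\eta\le c_0$.

(i) *If*

$$\inf{\rm spec}\,(-\tfrac12\nabla^2+2W)<-C_0\eta^{3/2}, \tag{9}$$

*the gap equation has a positive solution with $\Delta^2\lesssim\eta$. For any positive solution with $\Delta^2\le c_0$, the function $\Phi=\sqrt{n_B}$ solves Eq. (2) exactly, with*

$$|\tilde W-W|\lesssim\eta^2,\qquad\Delta^2=32\pi\Phi^2\,[1+O(\eta)] .$$

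(ii) *For any such solution, $P$ and $Q$ are non-negative. With this $\Phi$, and for every $j$,*

$$|\omega_j-\omega_{B,j}|\le C\eta\,\omega_{B,j}. \tag{10}$$

(iii) *For $0<\Omega\le c_0$ and all smooth, real, compactly supported $v$ and $\mathbf A$,*

$$|R-R_B|\lesssim(\eta+\Omega)R_B+R_B^{1/2}\|\mathbf E\|_\Phi+\|\mathbf E\|_\Phi^2+\|\nabla\times\mathbf A\|_\Phi^2, \tag{11}$$

*where $\mathbf E=-\nabla v-\Omega\mathbf A$.*

(iv) *Assume Eq. (9), and let the label $V$ refer to GP theory in the original trap, $\tilde W=W$. Then*

$$|\Phi^2-\Phi_V^2|\lesssim\eta^{5/4},\qquad|\omega_j^2-\omega_{V,j}^2|\lesssim\eta^{9/4}.$$

*Suppose further that the trap has a fixed shape, $W(x)=\eta\,w(\sqrt\eta\,x)$, with $w$ tending to a positive constant at infinity. Then every nonzero $\omega_{V,j}$ is reproduced with relative error $O(\eta)$. So is $R_V$, when $\Omega/\eta$, $v/\eta$, and $\mathbf A/\sqrt\eta$ are held fixed, the latter two as functions of $\sqrt\eta\,x$. In this last case the constants depend on the fixed data.*

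The final statement is the conjecture of Ref. [3], with the rate $O(a_F^2)$. Equations (10) and (11) are its versions uniform in the trap and in $N$.

The proof starts from a bound on the diagrams obtained by expanding $G$ in $W\tau_3-\Delta\tau_1$. For the moment we replace $\eta$ by $\max(\eta,\sup\Delta^2)$, which preserves Eq. (1).

The entries of the free propagator are bounded by $e^{-\kappa r}/4\pi r$. Set aside a factor $e^{-r/2}$ from each propagator. What remains is a Yukawa function $\mathcal Y$ of mass at least $\kappa/2$, and the resolvent identity bounds its convolution powers by

$$\mathcal Y^{*n}(r)\le(6/\kappa^2)^{n-1}\,e^{-\kappa r/4}/4\pi r . \tag{12}$$

Consider a ring of $n\ge3$ such functions through $x$ and $y$, integrated over $\nu$ and over the other vertices. Since $\kappa^2\ge(1+|\nu|)/2$, it is at most $C^nr^{-5/2}$. The factors set aside give at most $e^{-d}$, where $d$ is the diameter of the ring.

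The original ring is therefore bounded by $C^n\Lambda(r)$ times the suprema of its vertex functions, where

$$\Lambda(r)=r^{-5/2}e^{-r/2},$$

and this remains true if a weight $e^{d/2}$ is inserted. All the expansions thus converge absolutely. The quantities $K_\pm$ and $n_B$ are even in $\Delta$, so that

$$|K_\pm-K_0|\lesssim\eta\Lambda. \tag{13}$$

We next show that $\Delta$ varies slowly *relative to its own size*, even in the tails of the cloud. Define

$$k(\lambda)=\frac{F(\lambda)}\lambda=\frac2{1+\sqrt{1+\lambda/2}},\qquad1-k=\frac{kF}8 .$$

The operator $k_0=k(-\nabla^2/2)$ is a positive superposition of heat kernels, and has finite exponential moments of order less than 2. In terms of $\psi=k_0\Delta>0$ and $\mathcal B=32\pi(K_--K_0)\Delta$, the gap equation is equivalent to

$$-\tfrac12\nabla^2\psi=\mathcal B,\qquad\Delta=\psi+\tfrac18k_0\mathcal B. \tag{14}$$

Fix $x$ and $0<\beta\le1/4$, and let $y_0$ maximize $\psi(y)e^{-\beta|y-x|}$. Then $\psi(y)\le\psi(y_0)e^{\beta|y-y_0|}$. Iterating the second of Eqs. (14) and using Eq. (13), we obtain

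$$|\mathcal B(y)|\lesssim\eta\,\psi(y_0)e^{\beta|y-y_0|}.$$

A positive function obeys the gradient estimate

$$|\nabla\psi(y_0)|\le3\psi(y_0)/\varrho+C\varrho\sup_{|y-y_0|\le\varrho}|\nabla^2\psi| .$$

If $y_0\ne x$, the left-hand side equals $\beta\psi(y_0)$, and the choice $\varrho=6/\beta$ yields $\beta^2\lesssim\eta$. For $\beta$ equal to a large enough multiple of $\sqrt\eta$, we must therefore have $y_0=x$. Hence

$$\psi(y)\le\psi(x)\,e^{C\sqrt\eta\,|x-y|},\qquad\Delta=\psi\,[1+O(\eta)]. \tag{15}$$

Higher derivatives follow by induction. By translation invariance of the free propagators, a derivative of $\mathcal B$ acts only on the vertex functions. Suppose that $|\partial^i\psi|\lesssim\eta^{i/2}\psi$ for $i\le j$. In the second of Eqs. (14), the highest difference quotient of $\Delta$ enters the right-hand side with a coefficient $O(\eta)$, so $\Delta$ obeys the same bounds. Then $|\partial^j\mathcal B|\lesssim\eta^{1+j/2}\psi$. The gradient estimate for Poisson's equation on balls of radius $\eta^{-1/2}$ now bounds $\partial^{j+1}\psi$. In this way,

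$$|\partial^j\Delta|\lesssim\eta^{j/2}\Delta,\qquad j\le4. \tag{16}$$

The vertex functions in a ring can now be Taylor expanded about $x$, with the spare weight $e^{d/2}$ absorbing the remainders. Freezing them at $x$ costs a factor $O(\sqrt\eta)$. For a ring with a single external point, the first-order terms cancel by inversion symmetry and the cost is $O(\eta)$.

The frozen rings are those of the uniform gas. They follow from $\int d^3p\,(2\pi)^{-3}(p^2+1)^{-n}=1/8\pi$ and $1/32\pi$ for $n=2$ and $3$. One finds

$$\mathcal B=-\Big(2W+\frac{\Delta^2}4\Big)\Delta+O(\eta^2\Delta),\qquad n_B=\frac{\Delta^2}{32\pi}(1+\zeta),\qquad(K_--K_+)\Delta=\frac{\Delta^3}{64\pi}[1+O(\eta)]. \tag{17}$$

The correction $\zeta$ consists of a second-order Taylor remainder and of rings with an extra $W$ or $\Delta^2$. Since four derivatives are controlled in Eq. (16), $|\partial^j\zeta|\lesssim\eta^{1+j/2}$ for $j\le2$. The same bounds hold for $\Delta/\psi-1$.

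For $\Phi=\sqrt{n_B}$ we therefore have $\nabla^2\Phi/\Phi=\nabla^2\psi/\psi+O(\eta^2)$. Together with Eqs. (14) and (17), this is Eq. (2) with $|\tilde W-W|\lesssim\eta^2$. The maximum principle then gives $8\pi\Phi^2\le2\sup|W|+O(\eta^2)$. The enlarged $\eta$ is thus at most a constant times the original one, which we now restore.

To prove existence we need a stability property of Eq. (2), which rests on the identity of Brezis and Oswald [12]. Let $\Phi_1,\Phi_2$ be bounded positive solutions for potentials with $|W_i|\lesssim\eta$ and $|W_1-W_2|\le\delta\eta$, where $\delta\le1$. Then

$$|\Phi_1^2-\Phi_2^2|\lesssim\eta\,\delta^{1/4}. \tag{18}$$

To see this, rescale to $\eta=1$ and set $\sigma=\Phi_1^2-\Phi_2^2$ and $\ell=\ln(\Phi_1/\Phi_2)$. They satisfy

$$\nabla\cdot(\sigma\nabla\ell)=(\Phi_1^2+\Phi_2^2)|\nabla\ell|^2+16\pi\sigma^2+4(W_1-W_2)\sigma .$$

Multiply by $\chi^4$, where $\chi$ is a cutoff of radius $\varrho$, and integrate. The Cauchy-Schwarz inequality gives

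$$\int\chi^4\sigma^2\lesssim\int|\nabla\chi|^4+\delta^2\int\chi^4\lesssim\varrho^{-1}+\delta^2\varrho^3 ,$$

which is of order $\delta^{1/2}$ for $\varrho=\delta^{-1/2}$. On any unit ball, $\Phi_1+\Phi_2$ is comparable to a constant by Harnack's inequality. The interior elliptic estimate for $\Phi_1-\Phi_2$ then bounds $|\sigma|$ at the center by $C(\|\sigma\|_{L^2({\rm ball})}+\delta)$. This proves Eq. (18), and with it the uniqueness of the positive solution.

Now assume Eq. (9), and consider the set of potentials $W'$ with $2|W'-W|\le C_0\eta^{3/2}$. For each of them, the equation

$$-\tfrac12\nabla^2\psi+(2W'+\psi^2/4)\psi=0$$

has a unique bounded positive solution. Indeed, a constant is a supersolution. A small multiple of the Dirichlet ground state of $-\frac12\nabla^2+2W+C_0\eta^{3/2}$ on a large ball is a subsolution common to all $W'$.

This $\psi$ obeys the first of Eqs. (15), by the argument given there. The second of Eqs. (14) is then a contraction for $\Delta$ in the norm $\sup|\cdot|/\psi$. Define $W''$ by $\mathcal B=-(2W''+\psi^2/4)\psi$. Freezing the vertices gives $2|W''-W|\le C_0\eta^{3/2}$ for a suitable universal $C_0$.

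The map $W'\mapsto W''$ is weak-$*$ continuous. This is because the functions $\psi$ are precompact under locally uniform convergence, stay above the common subsolution, and are uniquely determined by $W'$. The Schauder-Tychonoff theorem provides a fixed point, at which Eqs. (14) hold. This completes the proof of (i).

We turn to the dynamics, where gauge invariance [13] is needed in the form of exact identities. The commutator of $H$ with $\theta\tau_3$ gives

$$DY_\theta=J(\nabla\theta)+b^\dagger(\Delta\theta).$$

Thus $Y_\theta$ is the pair $(D^{-1}J(\nabla\theta),\Delta\theta)$. With $Q(\cdot,\cdot)$ the bilinear form of $Q$, the Ward identities read

$$Q(Y_\theta,Y)=\langle J(\nabla\theta),Y\rangle,\qquad\langle J(\mathbf A),Y_\theta\rangle=\tfrac12\int n_B\,\mathbf A\cdot\nabla\theta. \tag{19}$$

Both follow by inserting $G[H,\theta\tau_3]G=[G,\theta\tau_3]$ in Eq. (6). For the first, subtract at each $x$ the same relation with $\theta$ replaced by the constant $\theta(x)$. This gives

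$$\langle b^\dagger g,D^{-1}J(\nabla\theta)\rangle=\iint K_-\,g(x)\Delta(y)[\theta(x)-\theta(y)]=\langle g,M_-\Delta\theta\rangle ,$$

where the last step uses the gap equation. For the second, subtract the value at $\Delta=0$, for which $J$ vanishes, and use $[\theta,\mathcal A]=-2\mathbf A\cdot\nabla\theta$.

Two consequences are immediate. First, $Q(Y_\theta)=Q_B(u)$ exactly, which extends $Y_\theta$ to all $u\in H^1$. Second, $R$ is invariant under $\mathbf A\to\mathbf A-\nabla\theta$, $v\to v+\Omega\theta$, as is $R_B$.

We also need the vertex bounds

$$\|D^{-1}a^\dagger f\|+\|D^{-1}b^\dagger f\|\lesssim\|f\|,\qquad\|J(\mathbf A)\|^2\lesssim\mathcal N(\mathbf A)^2\equiv\eta\|\mathbf A\|_\Phi^2+\|\partial\mathbf A\|_\Phi^2. \tag{20}$$

For the first, use $E+E'\ge2\sqrt{EE'}$ for the quasiparticle energies, and $|H|\ge c(1-\nabla^2)$. These reduce it to the Hilbert-Schmidt norm of $(1-\nabla^2)^{-1/2}f(1-\nabla^2)^{-1/2}$, which is at most $C\|f\|$.

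For the second, note that $\mathcal A_{+-}=\Pi_+[\mathcal A,\gamma]$, and that the commutator has the kernel

$$\big\{2[\mathbf A(x)-\mathbf A(y)]\cdot\nabla_x+2\mathbf A(y)\cdot(\nabla_x+\nabla_y)+{\rm div}\mathbf A(x)+{\rm div}\mathbf A(y)\big\}\gamma(x,y).$$

Every open chain in $\gamma$ contains a factor $\Delta$. The operator $\nabla_x+\nabla_y$ acts on its vertex functions, while $\nabla_x$ multiplies the bound on its first propagator by $C(\kappa+1/r')$, where $r'$ is the length of that link. Equations (12), (15), and (16) then give

$$|\gamma|+r|\nabla_x\gamma|+\eta^{-1/2}|(\nabla_x+\nabla_y)\gamma|\lesssim\Phi(x)\,r^{-5/4}e^{-r/4}.$$

The right-hand side is square integrable in $x-y$, and the second of Eqs. (20) follows.

We come to the central step. Write $\delta\theta=\theta(x)-\theta(y)$. The gap equation $M_-\Delta=0$ gives a ground-state representation, of the kind familiar for nonlocal operators [14]:

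$$\langle\Delta\theta,M_-\Delta\theta\rangle=\tfrac12\iint K_-(x,y)\,\Delta(x)\Delta(y)\,(\delta\theta)^2 .$$

On the bosonic side, we use

$$F(\lambda)=\sqrt{2/\pi}\int_0^\infty(1-e^{-t\lambda})\,e^{-2t}t^{-3/2}dt$$

together with $e^{-tL_-}\Phi=\Phi$. This gives

$$\langle u,F(L_-)u\rangle=\tfrac12\iint K_L\,\Phi(x)\Phi(y)(\delta\theta)^2,\qquad K_L=\sqrt{2/\pi}\int_0^\infty e^{-tL_-}(x,y)\,e^{-2t}t^{-3/2}dt .$$

The potential in $L_-$ is $O(\eta)$. Its heat kernel therefore differs from the free one by a factor between $e^{-C\eta t}$ and $e^{C\eta t}$, so that $|K_L-32\pi K_0|\lesssim\eta\Lambda$. By Eq. (13) and (i), the two jump kernels differ by at most $C\eta(K_L+\Lambda)\Phi(x)\Phi(y)$.

This difference is controlled by the form itself:

$$\iint\Lambda\,\Phi(x)\Phi(y)(\delta\theta)^2\lesssim\langle u,F(L_-)u\rangle\le Q_B(u). \tag{21}$$

For $r\le1$ this holds because $K_L\ge cr^{-4}$. A jump with $n-1<r\le n$ is cut into $n$ equal steps. The Cauchy-Schwarz inequality, the Jacobian, and Eq. (15) then cost a factor $n^5e^{C\sqrt\eta\,n}$, which is summable against $e^{-n/2}$. We conclude that

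$$\langle\Delta\theta,M_-\Delta\theta\rangle=[1+O(\eta)]\,\langle u,F(L_-)u\rangle. \tag{22}$$

The kernel $\Sigma=K_--K_+$ of $M_+-M_-$ is symmetric, is even in $\Delta$, and vanishes at $\Delta=0$. Hence $|\Sigma|\lesssim\Phi(x)\Phi(y)\Lambda$. Write

$$\langle\Delta\rho,\Sigma\Delta\rho\rangle=\int\rho^2\Delta\,(\Sigma\Delta)-\tfrac12\iint\Sigma\,\Delta(x)\Delta(y)(\delta\rho)^2 .$$

Equations (17), (21), and (22) then yield

$$\langle\Delta\rho,M_+\Delta\rho\rangle=[1+O(\eta)]\,\langle\phi,[F(L_-)+16\pi\Phi^2]\phi\rangle. \tag{23}$$

In particular, $P$ and $Q$ are non-negative. From here on, $F$ and $k$ stand for $F(L_-)$ and $k(L_-)$. They obey

$$F=L_-k^2+F(1-k),\qquad F(1-k)\ge8(1-k)^2. \tag{24}$$

It remains to compare the susceptibilities. Define $z(Y)=(\Delta/\Phi)\,aD^{-1}Y$, so that $\|z(Y)\|\lesssim\|Y\|$ and

$$S(Y)=\langle Y,D^{-1}Y\rangle+\sup_\phi\big[2\langle\phi,z(Y)\rangle-\langle\Delta\rho,M_+\Delta\rho\rangle\big].$$

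The form (23) is at most $(1+C\eta)P_B(\phi)$. By Eq. (24) and $\Phi^2\lesssim\eta$, it is at least $(1-C\eta)[P_B(k\phi)+4\|(1-k)\phi\|^2]$. Maximizing over $k\phi$ and $(1-k)\phi$ independently, we obtain

$$(1-C\eta)\,S_B(z(Y))\le S(Y)\le(1+C\eta)\,S_B(z(Y))+C\|Y\|^2. \tag{25}$$

For $Y=Y_\theta$, Eq. (6) gives

$$\langle\phi,z(Y_\theta)\rangle=\iint\theta(x)Z(x,y)\Delta(y)\rho(y),\qquad Z(x,y)=\frac12\frac{\delta n_B(x)}{\delta\Delta(y)} .$$

The expansion of $n_B$ contains only even powers of $\Delta$ and starts with the second. Hence $\int Z\Delta\,dy=n_B+O(\Phi^4)$. Freezing the vertices also gives

$$Z(x,y)\Delta(y)=\Phi(x)\Phi(y)\,[Z_0(r)+O(\sqrt\eta\,\Lambda)],\qquad|Z_0|\lesssim\Lambda .$$

Now substitute $\rho(y)=\rho(x)-\delta\rho$. The first piece is $\langle\phi,u\rangle$ up to $O(\int\Phi^2|\phi u|)$. In the second piece, the term with $Z_0$ symmetrizes to $-\frac12\iint Z_0\Phi\Phi\,\delta\theta\,\delta\rho$. By Eq. (21), the total error is at most $C[Q_B(u)^{1/2}+\sqrt\eta\|u\|]P_B(\phi)^{1/2}$. In other words,

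$$S_B(z(Y_\theta)-u)\lesssim Q_B(u)+\eta\|u\|^2. \tag{26}$$

Moreover, $\|Y_\theta\|^2\lesssim\|u\|^2+Q_B(u)$ by Eq. (20). Combining Eqs. (25) and (26), and eliminating $\|u\|$ with Eq. (5), we arrive at

$$Q(Y_\theta)=Q_B(u),\qquad\big|S(Y_\theta)^{1/2}-S_B(u)^{1/2}\big|\lesssim\eta\,S_B(u)^{1/2}+Q_B(u)^{1/2}. \tag{27}$$

The two susceptibilities are finite or infinite together.

Equation (27) embeds the bosonic problem in the fermionic one. We must still exclude additional soft fermionic modes. We claim that, for small $\lambda\ge\eta$, every $Y$ can be written as $Y_\theta+Y'$, with $\theta$ linear in $Y$ and

$$Q_B(u)+c\,[\,\|Y'\|^2+\lambda S(Y')\,]\le(1+C\lambda)\,Q(Y). \tag{28}$$

The decomposition is built in two steps. First, given $Y=(Y_r,g)$, set $u_0=\Phi g/\Delta$, $u_1=ku_0=\Phi\theta_1$, and

$$Y_1=Y-Y_{\theta_1}=Y_r-D^{-1}J(\nabla\theta_1)+D^{-1}b^\dagger(g-\Delta\theta_1).$$

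Let $s=\langle u_0,F(1-k)u_0\rangle$. Equations (22) and (24) give

$$(1+C\eta)\,Q(Y)\ge\|Y_r\|^2+Q_B(u_1)+s .$$

The last term of $Y_1$ has squared norm at most $Cs$, by Eqs. (20) and (24). The middle term has squared norm at most

$$Q(Y_{\theta_1})-\langle\Delta\theta_1,M_-\Delta\theta_1\rangle\le\langle u_1,(L_--F)u_1\rangle+C\eta\,Q_B(u_1)\le s+C\eta\,Q_B(u_1).$$

Therefore $Q_B(u_1)+c\|Y_1\|^2\le(1+C\eta)Q(Y)$.

Second, let $u_2=\Phi\theta_2$ be the spectral component of $z(Y_1)$ with $L_-\le\lambda$. Set $u=u_1+u_2$ and $Y'=Y_1-Y_{\theta_2}$. Then $Q_B(u_2)\lesssim\lambda\|Y_1\|^2$ and $\|Y'\|\lesssim\|Y_1\|$.

The function $z(Y')$ is the sum of $u_2-z(Y_{\theta_2})$ and the component of $z(Y_1)$ with $L_->\lambda$. Equations (25) and (26), together with $L_+\ge L_-$, give $\lambda S(Y')\lesssim\|Y_1\|^2$. Finally,

$$Q_B(u)\le(1+A\lambda)Q_B(u_1)+[1+(A\lambda)^{-1}]Q_B(u_2)$$

for any $A>0$. Choosing $A$ to be a large constant proves Eq. (28).

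Statement (ii) now follows. Take $\omega\lesssim\eta$ slightly above $\omega_{B,j}$, and a $j$-dimensional space on which $Q_B\le\omega^2S_B$. By Eq. (27), its image under $u\mapsto Y_\theta$ satisfies $Q\le(1+C\eta)\omega^2S$. This gives the upper bound on $\omega_j$.

Conversely, take $0<\omega<\omega_{B,j}$ and $\lambda=\eta$. Every $j$-dimensional fermionic space contains a nonzero $Y$ whose $u$ obeys $Q_B(u)\ge\omega^2S_B(u)$, possibly with $u=0$. For this $Y$, Eq. (27) gives

$$S(Y)^{1/2}\le(1+C\eta)\,\omega^{-1}Q_B(u)^{1/2}+S(Y')^{1/2}.$$

The Cauchy-Schwarz inequality and Eq. (28) then yield

$$S(Y)\le(1+C\eta)\Big[\frac1{\omega^2}+\frac1{c\eta}\Big]Q(Y)\le\frac{1+C'\eta}{\omega^2}\,Q(Y),$$

where we have used $\omega\lesssim\eta$. This proves Eq. (10).

For (iii), we work in the gauge in which the minimum in Eq. (4) lies at $\theta=0$. The minimum exists by Eq. (5). In this gauge,

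$$R_B=\tfrac12\|\mathbf A\|_\Phi^2+S_B(\Phi v),\qquad\int\Phi^2\mathbf A\cdot\nabla\theta=2\Omega\,S_B(\Phi v,u), \tag{29}$$

where the second relation holds for every $u\in H^1$ with $S_B(u)<\infty$.

The left-hand side of that relation is bounded by $CR_B^{1/2}P_B(u)^{1/2}$, and the right-hand side by $2\Omega R_B^{1/2}S_B(u)^{1/2}$. Splitting $u$ spectrally at $L_+=\Omega$ gives $\|\Phi^{-1}\nabla\cdot(\Phi^2\mathbf A)\|^2\lesssim\Omega R_B$. The squared $L^2$ norm of $\partial(\Phi\mathbf A)$ is the sum of those of its divergence and its curl. With $|\nabla\Phi|\lesssim\sqrt\eta\,\Phi$, we obtain

$$\mathcal N(\mathbf A)^2\lesssim(\eta+\Omega)R_B+\|\nabla\times\mathbf A\|_\Phi^2,\qquad\|\nabla v\|_\Phi\lesssim\|\mathbf E\|_\Phi+\Omega R_B^{1/2}. \tag{30}$$

This regularity also allows the gauge transformation to be performed in Eq. (8). The trial state $Y=0$, with Eqs. (27) and (30), gives the upper bound on $R$ in Eq. (11).

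For the lower bound, decompose an arbitrary $Y$ as in Eq. (28) with $\lambda=\eta+\Omega$. Set

$$q=Q(Y)^{1/2},\qquad t=\Omega S_B(u)^{1/2},\qquad p=S_B(\Omega u+\Phi v)^{1/2}\le R_B^{1/2}+t .$$

We may assume $t<\infty$, since otherwise $\mathcal F(Y)=\infty$. Equations (19), (20), (27), and (28) give

$$2\langle J(\mathbf A),Y\rangle=\int\Phi^2\mathbf A\cdot\nabla\theta+O(\mathcal N(\mathbf A)\,q),$$

$$S(\Omega Y+Y_v)\ge p^2-Cp\,(\eta p+\sqrt\Omega\,q+\|\nabla v\|_\Phi).$$

The terms linear in $\theta$ cancel by Eq. (29), leaving

$$\mathcal F(Y)\ge R_B+q^2+t^2-Cp\,(\eta p+\sqrt\Omega\,q+\|\nabla v\|_\Phi)-C\mathcal N(\mathbf A)\,q .$$

For small $\eta$ and $\Omega$, the dependence of the errors on $q$ and $t$ is absorbed by $q^2+t^2$. What remains is at most a constant times

$$(\eta+\Omega)R_B+R_B^{1/2}\|\nabla v\|_\Phi+\|\nabla v\|_\Phi^2+\mathcal N(\mathbf A)^2 .$$

With Eq. (30), this proves Eq. (11).

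Finally, we prove (iv). Equation (18) with $\delta\sim\eta$ gives the bound on $\Phi^2-\Phi_V^2$. The operators $L_\pm$ and $L_\pm^V$ then differ in norm by at most $d\sim\eta^{5/4}$.

The frequencies (3) are increasing in both $L_-$ and $L_+$. By Eq. (5), raising $L_-$ by $d$ increases $\omega_{B,j}^2$ by at most $Cd\eta$. The same holds for raising $L_+$. Indeed, the number of negative directions of $P_B+Q_B-2\omega\langle\phi,u\rangle$ is symmetric in the two operators, and Eq. (5) uses only that they differ by $O(\eta)$. Exchanging the roles of $\Phi$ and $\Phi_V$ gives $|\omega_{B,j}^2-\omega_{V,j}^2|\lesssim d\eta$. Equation (10) then gives the bound $\eta^{9/4}$.

For a trap of fixed shape, rescale to $\eta=1$ in Eq. (2), so that $\Phi_V$ and $L_\pm^V$ are fixed. The operator $L_+^V$ has no kernel and has positive essential spectrum. It is therefore invertible, on $L^2$ and on $L^\infty$. Subtracting the two GP equations gives

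$$L_+^V(\Phi-\Phi_V)=O(\eta)+O(|\Phi-\Phi_V|^2).$$

Since $\Phi-\Phi_V\to0$ uniformly by Eq. (18), the difference is $O(\eta)$, together with its gradient. The preceding argument now gives a relative error $O(\eta)$ for the nonzero frequencies. The resolvent identity for the linearized GP equation gives the same for $R_B-R_V$, and in this scaling the right-hand side of Eq. (11) is $O(\eta)R_B$. This proves (iv).

For the uniform gas, Eq. (11) returns the correlation functions of Ref. [3] with explicit errors. At wave vector $q\lesssim1$, the density response has relative error $O(\eta+\Omega+E_B(q))$, where $E_B$ is the Bogoliubov dispersion. The transverse paramagnetic current is at most $O(\eta+\Omega+q^2)$ times the diamagnetic one.

The uniform gas also shows that the order $\eta$ in Eq. (11) cannot be improved. With $\kappa_0^2=1-\mu_B/2$, its gap and number equations expand as

$$1=\kappa_0+\frac{\Delta^2}{16\kappa_0^3}-\frac{15\Delta^4}{1024}+\dots,\qquad32\pi n_B=\frac{\Delta^2}{\kappa_0}-\frac{3\Delta^4}{32}+\dots$$

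They give $\mu_B=8\pi n_B-12\pi^2n_B^2+\dots$. In the static long-wavelength limit, and with $\eta=\mu_B/2$,

$$R/R_B\to8\pi\,\partial n_B/\partial\mu_B=1+\tfrac34\eta+O(\eta^2).$$

These results concern the linear response at zero temperature about a nodeless solution of the gap equation. This solution is shown to be locally stable, but we have not shown that it is the global minimizer. The trap must have a depth small compared with $\varepsilon_0$, so a harmonic trap is included only after it has been smoothly flattened at large distance. We do not claim that the exponents in the general bounds of (iv) are optimal. The value $a_B=2a_F$ belongs to the BCS-RPA approximation, and the exact value $a_B\simeq0.6a_F$ [15] requires correlations beyond it.

In conclusion, the strong-coupling correspondence between the BCS-RPA approximation and the linearized GP equation holds in every slowly varying trap of finite depth. The square root of the fermionic pair density is an exact GP state for a potential within $O(\eta^2)$ of the given one. The fermionic and bosonic collective frequencies about this state agree to relative order $\eta$, and the density and current responses obey the gauge-invariant bound (11), for any number of particles.

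---

[1] G. C. Strinati, P. Pieri, G. Röpke, P. Schuck, and M. Urban, Phys. Rep. **738**, 1 (2018).

[2] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **91**, 030401 (2003).

[3] G. C. Strinati and P. Pieri, arXiv:cond-mat/0307377.

[4] I. V. Tokatly, arXiv:cond-mat/0401603; W. Yi and L.-M. Duan, arXiv:cond-mat/0512517.

[5] R. Combescot, M. Yu. Kagan, and S. Stringari, arXiv:cond-mat/0607493; H. Kurkjian, Y. Castin, and A. Sinatra, arXiv:1511.04712.

[6] G. M. Bruun and B. R. Mottelson, arXiv:cond-mat/0107628; Y. Ohashi and A. Griffin, arXiv:cond-mat/0503641; M. Grasso, E. Khan, and M. Urban, arXiv:cond-mat/0507714.

[7] C. Hainzl and R. Seiringer, arXiv:1105.1100.

[8] G. Bräunlich, C. Hainzl, and R. Seiringer, arXiv:1511.08047; R. L. Frank, M. Lemm, and B. Simon, arXiv:1608.01088; A. Calignano and M. Correggi, in *Quantum Mathematics I* (Springer, 2023).

[9] C. Hainzl and B. Schlein, arXiv:1203.2811.

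[10] A. Teta, Publ. RIMS Kyoto Univ. **26**, 803 (1990).

[11] D. J. Thouless, Nucl. Phys. **22**, 78 (1961).

[12] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[13] P. W. Anderson, Phys. Rev. **112**, 1900 (1958); Y. Nambu, Phys. Rev. **117**, 648 (1960).

[14] R. L. Frank, E. H. Lieb, and R. Seiringer, J. Amer. Math. Soc. **21**, 925 (2008).

[15] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).
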